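\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\title[Mating all Fuchsian lattices with polynomials]{Mating all Fuchsian lattices with polynomials, by bridging discontinuities}
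\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luo, Mj and Mukherjee that Fuchsian lattices can be mated with complex polynomials. The proof makes no use of the signature. It therefore covers the compact orbifolds of type $(0,3)$ and $(1,1)$, which had been left open. It also produces matings in every sufficiently large degree.

The main step is to construct a piecewise M\"obius Markov covering of the circle that is orbit equivalent to the lattice almost everywhere. We cover the circle by arcs on which group elements expand, and close the jumps with the nearly vertical graphs of further elements. The required dynamical properties follow from one ping-pong inclusion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

Fatou \cite{Fat29} noticed that the iteration of rational maps resembles the action of Kleinian groups, and suggested that one theory should contain both. Matings offer a concrete form of this idea: they realize a polynomial and a Fuchsian group on complementary parts of a single sphere. Bullett and Penrose \cite{BP94} found the first examples, for the modular group. This paper concerns the approach through orbit equivalence, due to Mj and Mukherjee \cite{MM23}.

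\subsection*{Combining Fuchsian groups with polynomials: earlier work}
The approach has two steps.
\begin{enumerate}[leftmargin=9mm]
\item[(I)] A lattice $G$ is replaced by an expansive Markov covering $A$ of the circle whose branches lie in $G$ and whose grand orbits are the orbits of $G$.
\item[(II)] The map $A$ is glued to a polynomial $P$ by surgery. The result is a degenerate polynomial-like map, which is a conformal copy of $P$ on its filled Julia set and of $A$ on its escaping set.
\end{enumerate}
The difficulty lies in (I). The natural candidates are the Bowen--Series maps \cite{BS79}, and these are usually discontinuous. The results of \cite{MM23,MM25,LLM24} were accordingly confined to punctured orbifolds of genus zero.

Luo, Mj and Mukherjee recently went much further by asking for orbit equivalence only almost everywhere. They call the resulting maps $A$ \emph{weakly mateable}. Their main theorem \cite[Theorem~A]{LMM26b} gives matings, in one degree, for every lattice except those of compact orbifolds of type $(0,3)$ and $(1,1)$. For a uniform lattice they pinch a separating geodesic, take the Markov map of \cite{LMM26a} on the resulting Basilica limit set, and pull it back to the circle. They then accelerate it to remove its discontinuities. Both orbit equivalence and acceleration require word computations, divided into cases by signature. We know of no other proof.

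\subsection*{One construction for all signatures}
We prove the following extension of their theorem. The notions of mating are those of \cite{LMM26b}, and are recalled in \S\ref{def_subsec}.

\begin{thmx}\label{thmA}
Let $G$ be any Fuchsian lattice. There is $d_0$ such that, for every $d\ge d_0$, the group $G$ has a weakly mateable map $A$ of degree $d$ with the following properties.
\begin{itemize}[leftmargin=6mm]
\item If $G$ is non-uniform, then every hyperbolic polynomial of degree $d$ with connected Julia set has a mating with $A$.
\item If $G$ is uniform, then every polynomial $P$ of degree $d$ with connected Julia set has a mating with $A$. This mating is $P$-infused, and it is doubly infused when $P$ lies in the principal hyperbolic component.
\end{itemize}
\end{thmx}

Step (I) is supplied by the next theorem.

\begin{thmx}\label{thmB}
Let $G$ be any Fuchsian lattice. For every sufficiently large $d$ there is an expansive covering $A:\bS^1\to\bS^1$ of degree $d$, with a Markov partition on whose arcs it agrees with elements of $G$, such that the following hold.
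\begin{enumerate}[leftmargin=9mm]
\item[(i)] Each cycle of $A$ is either a fixed cusp at which both branches are parabolic, or a repelling cycle near each point of which $A$ is a single M\"obius map.
\item[(ii)] For almost every $x$ and every $g\in G$, there are $m,n\geq0$ with $A^m\circ g=A^n$ near $x$. In particular, the grand orbit of $x$ is $Gx$.
\end{enumerate}
\end{thmx}

\subsection*{Proof techniques and discussion}

\subsubsection*{Bridging}
If $k\in G$ moves the origin far, its graph in $\bS^1\times\bS^1$ is close to the union of a vertical and a horizontal circle. These circles can be placed anywhere. So the vertical part can be made to cross both sides of a jump of a piecewise $G$-map, and following it closes the jump. No fundamental domain or presentation is needed.

\subsubsection*{Ping-pong}
A point where two branches meet is fixed by an element of $G$, and this forces its orbit to be finite. Suppose that the point is not a cusp. Our choice of bridges then puts the other fixed point of that element close to it, whereas ping-pong keeps the two apart along a cycle. So the point is not periodic, which gives (i). For (ii), we make every point in the $G$-orbit of one hyperbolic fixed point $\eta$ land on $\eta$. The orbits of a typical point $x$ and of $gx$ then merge near $\eta$.

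\subsubsection*{Sources}
Expanding boundary maps built from isometric circles go back to \cite{BS79}, and arbitrary covers by expanding elements appear in \cite{Sul85}. Joining M\"obius maps at hyperbolic fixed points underlies Monod's groups \cite{Mon13}. Following both endpoints of a geodesic is the usual method of reduction theory, as in \cite{KU17}. The link between hyperbolic fixed points and the Markov property is known for deformed Bowen--Series maps \cite{SY23}.

Step (II) follows \cite{MM25,LMM26b}. Like them, we use the David extension theorem of \cite{LMMN25} when there are cusps. For uniform lattices, (i) allows a direct argument, combining the pull-back of \cite{DH85} with Shishikura's surgery principle \cite{Shi87}. No result of \cite{LMM26a,LMM26b} is used.

\subsubsection*{Scope}
Our maps are less explicit than those of \cite{LMM26b}, and we do not estimate $d_0$. We do not reprove the other results of that paper, on orbit equivalence at every point, transcendental correspondences and Bers boundaries.

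\section{Bridged maps for Fuchsian lattices}\label{bridge_sec}

In this section we construct the map $A$. Fix a lattice $G<\Aut(\D)$. Distance on $\bS^1$ is arc length, $x+t$ stands for $e^{it}x$, and ``right'' means counterclockwise. A \emph{cusp} is a parabolic fixed point of $G$. We use three classical facts.
\begin{enumerate}[leftmargin=11mm]
\item[(F1)] The pairs of fixed points of hyperbolic elements of $G$ are dense in $\bS^1\times\bS^1$ \cite[Theorem~5.3.8]{Bea83}.
\item[(F2)] There is a $G$-invariant, locally finite family of disjoint open horoballs, one at each cusp, whose complement is covered by the translates of a closed ball $B$ centered at $0$. There are finitely many orbits of cusps \cite[Chapter~10]{Bea83}.
\item[(F3)] For almost every $x\in\bS^1$ and all distinct $y,y'\in\bS^1$, there are $v_i\in G$ with $v_i(0)\to y$ and $v_ix\to y'$. This is Myrberg's theorem \cite{Myr31}, and it also follows from the ergodicity of the geodesic flow.
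\end{enumerate}

\subsection{Sources, sinks and steep elements}
The \emph{source} and the \emph{sink} of $g\in G$ are
$$
I(g)=\{x\in\bS^1:|g'(x)|>1\},\qquad O(g)=g\big(\bS^1\setminus I(g)\big).
$$
Let $r(g)$ be the length of $O(g)$. If $g(0)\ne0$, then $I(g)$ is an open arc, and $O(g)=\overline{I(g^{-1})}$ is a closed arc centered in the direction of $g(0)$. Both have length $r(g)=2\arccos|g(0)|$. In particular, for each $\varepsilon>0$ only finitely many $g$ have $r(g)\geq\varepsilon$. High powers of a hyperbolic element have source and sink near its two fixed points. So by (F1), the source and the sink can be placed in any two prescribed open arcs.

For a cusp $q$, the horoball at $gq$ has larger Euclidean diameter than the one at $q$ exactly when $|g'(q)|>1$. In each orbit of cusps choose one with a largest horoball, and let $C$ be the finite set of chosen cusps. It is empty when $G$ is uniform. By this choice,
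\begin{equation}\label{noC}
I(g)\cap C=\emptyset\qquad\text{for all }g\in G.
\end{equation}

Fix $\delta\in(0,1/2)$ such that the endpoints of every geodesic meeting $B$ are at least $3\delta$ apart. For $x\notin C$, let $N(x)$ be the component of $(x-\delta,x+\delta)\setminus C$ that contains $x$.

\begin{defn}
An element $g\in G$ is \emph{steep} at $x\in\bS^1$ if $r(g)<\delta$ and $\dist(gx,O(g))>\delta$. Let $\Sigma$ be the set of points at which no element is steep.
\end{defn}

Steepness is an open condition on $x$, and it implies $x\in I(g)$.

\begin{lem}\label{steep_lem}
\begin{enumerate}[leftmargin=8mm]
\item The set $\Sigma$ is a finite set of cusps containing $C$.
\item Let $q\in\Sigma$ and $c\in C\cap Gq$. There are arbitrarily short arcs $[q,q']$ that are mapped onto $[c,c+2\delta]$ by some $g\in G$ with $r(g)<\delta$ and $O(g)\subset(c-\delta,c]$. In particular, $g$ is steep at $q'$. The mirror statement holds on the left of $q$.
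\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $C\subset\Sigma$ by \eqref{noC}. Let $T$ be large. Finitely many horoballs meet the closed hyperbolic ball of radius $T$ about $0$. Suppose that none of them is based at $x$. The part of the ray $[0,x)$ at distance at least $T$ from $0$ is connected. If the horoballs covered it, it would lie in just one of them, and that one would be based at $x$. So it contains a point $z$ outside all horoballs.

Choose $g$ with $gz\in B$. The geodesic through $g(0)$ and $gx$ meets $B$, so its other endpoint $y$ is at least $3\delta$ from $gx$. The point $g(0)$ lies between $gz$ and $y$, at distance at least $T$ from $gz$. Hence, once $T$ exceeds a bound independent of $x$, the arc $O(g)$ is shorter than $\delta$ and lies within $\delta$ of $y$. Thus $g$ is steep at $x$.

(2) Choose $u\in G$ with $uq=c$, and a parabolic $\tau\in G$ that fixes $c$ and moves the other points of $\bS^1$ to the right. Let $g=\tau^nu$. As $n\to\infty$, we have $r(g)\to0$, and the center of $O(g)$ tends to $c$ from the left. By \eqref{noC}, $c$ is not an interior point of $O(g)$. So $O(g)\subset(c-\delta,c]$ for large $n$. The arc $g^{-1}(c,c+2\delta]$ then lies in $I(g)$, and is therefore short.
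\end{proof}

\subsection{A marked orbit}
The stabilizer in $G$ of a hyperbolic fixed point $p$ is cyclic. Write $p^*$ for its other fixed point, so that $(gp)^*=gp^*$. Set
$$
Q(p)=\{q\in Gp: q^*\notin N(q)\}.
$$
The geodesics from $q$ to $q^*$, for $q\in Gp$, are the lifts of one closed geodesic. They form a locally finite family, so
\begin{equation}\label{locfin}
\{q\in Gp:\dist(q,q^*)\ge\varepsilon\}\ \text{ is finite for every }\varepsilon>0.
\end{equation}

\begin{lem}\label{Q_lem}
\begin{enumerate}[leftmargin=8mm]
\item The set $Q(p)$ is finite for every hyperbolic fixed point $p$.
\item There is a hyperbolic $\gamma\in G$ that generates the stabilizer of its repelling fixed point $\eta$ and is steep at $\eta$. The set $Q:=Q(\eta)$ contains $\eta$, and each $q\in Q$ is sent to $\eta$ by an element that is steep at $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, by \eqref{locfin}, there would be pairs $q,q^*$ tending to some $c\in C$ from opposite sides. The geodesics joining them would go arbitrarily deep into the horoball at $c$. This is impossible for lifts of a closed geodesic.

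(2) By (F1), infinitely many axes meet $B$. For each, take a generator of the stabilizer of its endpoints. All but finitely many of these have $r<\delta$; let $\gamma$ be one that does. Since $\dist(\eta,\eta^*)\geq3\delta$ and $\eta^*\in O(\gamma)$, we see that $\eta\in Q$ and that $\gamma$ is steep at $\eta$. If $uq=\eta$, then the sinks of $\gamma^nu$ shrink to $\eta^*$, so $\gamma^nu$ is steep at $q$ for large $n$.
\end{proof}

\subsection{Bridging a jump}

\begin{lem}[Bridging]\label{bridge_lem}
Let $g$ and $h$ be steep at $z$, and let $t>0$ satisfy $hz=gz+t$. For any neighborhood of $z$, there are points $p_0<\dots<p_m$ in it and elements $k_1,\dots,k_m\in G$ such that, with $k_0=g$ and $k_{m+1}=h$,
\begin{enumerate}[leftmargin=8mm]
\item $k_j$ is steep at every point of $[p_{j-1},p_j]$, for $1\le j\le m$;
\item $k_jp_j=k_{j+1}p_j$ and $O(k_j)\cap O(k_{j+1})=\emptyset$, for $0\le j\le m$.
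\end{enumerate}
The total length of the arcs $k_j[p_{j-1},p_j]$ can be made as close to $t$ as we wish.
\end{lem}

\begin{proof}
Let $L=[gz,gz+t]$ if $t\le\pi$, and $L=[gz,gz+\pi/2]$ otherwise. The points farther than $\delta$ from $L$ form an open arc of length at least $\pi-2\delta>2\delta$. So one of them, say $w$, lies outside $O(g)\cup O(h)$. Let $L'$ be a closed arc that contains $L$ in its interior and is still farther than $\delta$ from $w$.

Choose $k\in G$ with $I(k)$ very close to $z$ and $O(k)$ very close to $w$. Then $O(k)$ misses $O(g)\cup O(h)$, and $k$ is steep at every point of the tiny arc $J=k^{-1}L'\subset I(k)$. As $x$ runs through $J$, the point $kx$ sweeps across $L'$, while $gx$ and $hx$ stay close to $gz$ and $hz$. By the intermediate value theorem, there is $p_0\in J$ with $kp_0=gp_0$.

If $t\le\pi$, there is likewise $p_1\in J$ with $kp_1=hp_1$. Since $gz$ precedes $hz$ in $L'$, we have $p_0<p_1$, and we are done with $m=1$.

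If $t>\pi$, let $z'=k^{-1}(gz+\pi/2)$, an interior point of $J$ to the right of $p_0$. Both $k$ and $h$ are steep at $z'$, and $hz'=kz'+t'$ with $t'$ close to $t-\pi/2$. Put $k_1=k$, and repeat the construction for $(k,h,z',t')$ in a small neighborhood of $z'$. Each repetition lowers $t$ by more than $1$, so the process ends.
\end{proof}

For a map given by elements of $G$ on finitely many closed arcs, we call these elements its \emph{branches}. A \emph{break-point} is a point where the branch changes.

\begin{prop}\label{construction_prop}
For every large $d$ there is an orientation-preserving covering $A:\bS^1\to\bS^1$ of degree $d$, with finitely many branches in $G$, that has the following properties.
\begin{enumerate}[leftmargin=11mm]
\item[(B1)] Let $g$ be a branch at $x$. If $x\notin\Sigma$, then $|g'(x)|>1$. If $Ax\notin C$, then
\begin{equation}\label{pingpong}
g^{-1}N(Ax)\subset I(g)\subset N(x).
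\end{equation}
\item[(B2)] The two branches at a break-point outside $\Sigma$ have disjoint sinks.
\item[(B3)] $A(\Sigma)=C$. Each point of $C$ is fixed, and both branches there are parabolic.
\item[(B4)] $A(Q)=\{\eta\}$, and $A=\gamma$ near $\eta$.
\end{enumerate}
\end{prop}

We call such a map a \emph{bridged map} of $G$.

\begin{proof}
Around each $q\in Q$, take a small closed arc on which an element sending $q$ to $\eta$ is steep; at $\eta$ use $\gamma$. On both sides of each $q\in\Sigma$, take the arcs and elements of Lemma~\ref{steep_lem}(2). We may assume that these neighborhoods of the points of $Q\cup\Sigma$ are disjoint. The closure of the rest of the circle misses $\Sigma$. By compactness, it can be divided into finitely many arcs, each with an element that is steep at all of its points.

The resulting piecewise map is continuous at the points of $\Sigma$. At any other division point $z$, the element $g$ on the left and the element $h$ on the right are both steep. Choose $t_z>0$ with $hz=gz+t_z$. The lengths of the images of all the arcs, together with the numbers $t_z$, add up to $2\pi d$ for an integer $d$. By adding multiples of $2\pi$ to one $t_z$, we can obtain any large $d$.

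Now apply Lemma~\ref{bridge_lem} at each such $z$, in disjoint small neighborhoods that miss $Q\cup\Sigma$ and on which $g$ and $h$ remain steep. Use $g$ up to $p_0$, then $k_1,\dots,k_m$, and $h$ after $p_m$. The new map $A$ is continuous and locally increasing, hence a covering. The total length of its image arcs is close to $2\pi d$, so its degree is $d$.

Properties (B2)--(B4) hold by construction. For (B1), either $g$ is steep at $x$, or $x$ lies in one of the arcs of Lemma~\ref{steep_lem}(2). In both cases $O(g)$ misses $Ax$ if $x\notin\Sigma$, and misses $N(Ax)$ if $Ax\notin C$. This gives the derivative bound and the first inclusion. The second holds because $I(g)$ is an arc shorter than $\delta$ that contains $x$ and, by \eqref{noC}, misses $C$.
\end{proof}

\section{Markov property and orbit equivalence}\label{oe_sec}

In this section we show that every bridged map $A$ satisfies Theorem~\ref{thmB}.

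Since $|A'|>1$ off a finite set, a lift of $A$ to $\R$ lengthens every interval. By compactness, it adds a definite amount to every interval longer than a given $\varepsilon$. So $A$ is expansive, and hence topologically conjugate to $z^d$.

\subsection{Orbits of break-points}

\begin{prop}\label{markov_prop}
Every point of $G\eta$ eventually maps to $\eta$. Every break-point has a finite forward orbit, and the only periodic break-points are the points of $C$.
\end{prop}

\begin{proof}
Let $p$ be a hyperbolic fixed point, let $q\in Gp$, and let $g$ be a branch at $q$. Suppose that $Aq\notin Q(p)$, that is, $gq^*\in N(Aq)$. By \eqref{pingpong}, $g^{-1}$ contracts $N(Aq)$ and maps it into $N(q)$. Hence
$$
q\notin Q(p)\qquad\text{and}\qquad \dist(q,q^*)<\dist\big(Aq,(Aq)^*\big).
$$
The first conclusion says that $Q(p)$ is forward invariant. The second, with \eqref{locfin}, says that no orbit in $Gp$ avoids $Q(p)$ forever. As $Q(p)$ is finite, $p$ has a finite orbit, and it can be periodic only if $p\in Q(p)$. Taking $p=\eta$ and using (B4) proves the first assertion.

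If $q\notin\Sigma$ is a cusp, then the horoball at $Aq$ is larger than the one at $q$, by (B1). Only finitely many horoballs exceed a given size. So the orbit of every cusp reaches $\Sigma$, and then a fixed point in $C$.

It remains to treat a break-point $p$ that is not a cusp. If $g$ and $h$ are its branches, then $g^{-1}h$ fixes $p$. So $p$ is a hyperbolic fixed point, and $gp^*=hp^*$. By (B2), this common image is not in both sinks. Therefore $p^*\in I(g)\cup I(h)\subset N(p)$, and $p\notin Q(p)$. Thus $p$ has a finite orbit and is not periodic.
\end{proof}

Together with (B1) and (B3), this proves Theorem~\ref{thmB}(i). It also lets us choose $a,b\geq1$ so that the forward invariant set
$$
S=\{x\in\bS^1:A^{a+b}x=A^ax\}
$$
contains $\eta$ and all break-points. Under a conjugacy to $z^d$, the set $S$ becomes the roots of unity of order dividing $d^a(d^b-1)$. So $S$ defines a Markov partition, and each of its arcs is mapped by one element of $G$ onto $d$ consecutive arcs. We take $a$ so large that these images are shorter than $\pi$.

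\subsection{Merging of orbits}
Let $W$ be the open arc of the partition with left endpoint $\eta$. Then $A=\gamma$ on $W$, and $\gamma^{-1}W\subset W$. For $q\in G\eta$, let $n(q)\geq 0$ be the first time at which the orbit of $q$ reaches $\eta$. Let $u_q\in G$ be the element that agrees with $A^{n(q)}$ just to the right of $q$. No iterated preimage of $W$ meets $S$, so
\begin{equation}\label{uq}
A^{n(q)}=u_q\quad\text{on }u_q^{-1}W.
\end{equation}

\begin{lem}\label{merge_lem}
There is a neighborhood $V$ of $\eta^*$ in $\overline\D$ with the following property. If $v\in G$ and $v(0)\in V$, then some iterate of $A$ equals $v$ on $v^{-1}W$.
\end{lem}

\begin{proof}
We first show that the points $u_q(0)$ do not accumulate at $\eta^*$. Since $Q$ is finite, we may assume that $q\notin Q$. Let $q'$ be the last point of the orbit of $q$ outside $Q$; it lies in the finite set $A^{-1}(Q)$. Write $u_q=u_{q'}w$, where $w$ is the product of the right-hand branches along the orbit from $q$ to $q'$. Iterating \eqref{pingpong} gives $w^{-1}N(q')\subset N(q)$.

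For an open arc $J$, let $H(J)$ be the open round disk that is orthogonal to $\bS^1$ and meets it in $J$. As $N(q)$ is shorter than $\pi$, we have $0\notin H(N(q))$, and so $w(0)\notin H(N(q'))$. Thus $u_q(0)$ lies outside $u_{q'}H(N(q'))$. This disk is a neighborhood of $\eta^*$, because $(q')^*\in N(q')$. There are only finitely many $q'$, so the claim follows.

Since $\eta^*$ attracts under $\gamma$, we can choose a neighborhood $V$ of it with $\gamma V\subset V$ that contains no $u_q(0)$. Suppose that $v(0)\in V$, and put $q=v^{-1}\eta$. Both $u_q$ and $v$ send $q$ to $\eta$, so $u_q=\gamma^{-j}v$ for some integer $j$. If $j\le0$, then $u_q(0)\in V$. Hence $j>0$. Now $v^{-1}W=u_q^{-1}\gamma^{-j}W$, and $A^j=\gamma^j$ on $\gamma^{-j}W\subset W$. By \eqref{uq}, $A^{n(q)+j}=\gamma^ju_q=v$ on $v^{-1}W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Only (ii) remains. Let $x$ satisfy (F3), and let $g\in G$. There are $v_i\in G$ with $v_i(0)\to\eta^*$ and $v_ix\in W$. The points $v_ig^{-1}(0)$ stay at a fixed hyperbolic distance from $v_i(0)$, so they tend to $\eta^*$ too. For large $i$, Lemma~\ref{merge_lem} therefore applies to both $v_i$ and $v_ig^{-1}$. It gives $n$ and $m$ with
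$$
A^n=v_i\ \text{ near }x,\qquad A^m=v_ig^{-1}\ \text{ near }gx.
$$
Thus $A^m\circ g=A^n$ near $x$, and $Gx$ lies in the grand orbit of $x$. The opposite inclusion holds because all branches belong to $G$.
\end{proof}

\section{Conformal matings of bridged maps with polynomials}\label{mating_sec}

In this section we carry out the surgery and deduce Theorem~\ref{thmA}.

\subsection{Weakly mateable maps and matings}\label{def_subsec}
We recall the terminology of \cite[\S5]{LMM26b}. An expansive covering of $\bS^1$ is \emph{weakly mateable} for $G$ if it meets three conditions. It agrees with elements of $G$ on the arcs of a Markov partition; no periodic endpoint of the partition is repelling on both sides with unequal multipliers; and the grand orbit of almost every $x$ is $Gx$. By Theorem~\ref{thmB}, a bridged map $A$ is weakly mateable.

Let $X\subset X'$ be the open ideal polygons with vertex sets $S$ and $A^{-1}(S)$. Extend each branch of $A$ to the closed hyperbolic half-plane bounded by its Markov arc. This gives the \emph{canonical extension} $A:\overline\D\setminus X\to\overline\D$. Each arc covers $d\geq2$ arcs, so $X$ and $X'$ have no common edge, and
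\begin{equation}\label{XX}
A:\overline\D\setminus X'=A^{-1}(\overline\D\setminus X)\longrightarrow\overline\D\setminus X
\end{equation}
has degree $d$. Every point of $\D$ eventually leaves the domain, since the arcs of the iterated partitions shrink.

A \emph{pinched polygon} in $\widehat\C$ is a copy of a closed disk modulo a finite geodesic lamination, bounded by finitely many smooth arcs. The endpoints of these arcs are its \emph{singular points}. Their \emph{type} is pinched point or corner, according as they disconnect the polygon or not. A \emph{degenerate polynomial-like map} \cite{LLM24} is a continuous map $F:\fP_1\to\fP_2$ of degree $d$ between pinched polygons $\fP_1\subset\fP_2$ such that
\begin{itemize}[leftmargin=6mm]
\item $F$ maps each interior component properly and holomorphically onto an interior component;
\item the singular points of $\fP_1$ are the preimages of those of $\fP_2$;
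\item the boundaries meet exactly at the singular points of $\fP_2$, and each of these has the same type in $\fP_1$.
\end{itemize}
Its filled Julia set $\cK(F)$ consists of the points that never leave $\fP_1$. The complement is the escaping set $\cE(F)$.

\begin{defn}
Let $P$ be a polynomial with filled Julia set $\cK(P)$ and connected Julia set $\cJ(P)$. A degenerate polynomial-like map $F$ is a \emph{mating} of $P$ and $A$ if there are
\begin{itemize}[leftmargin=6mm]
\item a conformal map $\Phi_G:\D\to\cE(F)$ conjugating $A$ to $F$, and
\item a homeomorphism $\Phi_P:\cK(P)\to\cK(F)$, conformal on the interior, conjugating $P$ to $F$.
\end{itemize}
The mating is \emph{$P$-infused} if $\Phi_P$ extends to a hybrid conjugacy from a degenerate polynomial-like restriction of $P$. This means a quasiconformal homeomorphism of $\widehat\C$, with $\overline\partial\Phi_P=0$ a.e.\ on $\cK(P)$, that matches singular points and is a conjugacy on a neighborhood of $\cK(P)$ pinched at those points. The mating is \emph{doubly infused} if, in addition, $\Phi_G$ extends to a quasiconformal homeomorphism of $\widehat\C$ that conjugates $A$ to $F$ on a pinched neighborhood of $\overline\D$, wherever these maps are defined.
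\end{defn}

\subsection{Conjugacy to the power map}
For non-uniform lattices we need the following published results. A \emph{David map} is an orientation-preserving homeomorphism in $W^{1,1}_{\mathrm{loc}}$ whose distortion is exponentially integrable for the spherical measure.
\begin{enumerate}[leftmargin=11mm]
\item[(D1)] Let $f$ be an expansive, orientation-preserving covering of $\bS^1$ of degree $d$, with Markov arcs $J_i$, such that each $f|_{J_i}$ extends holomorphically to a neighborhood of $J_i$. Suppose that the interiors of the $J_i$ have disjoint neighborhoods $U_i\subset\C$ on which $f$ extends conformally, with $U_j\subset f(U_i)\subset\C$ whenever $J_j\subset f(J_i)$. Suppose also that, at each periodic endpoint, the two one-sided return maps are repelling with equal multipliers or parabolic with equal multiplicities. Then some conjugacy from $z^d$ to $f$ extends to a David map of $\D$ \cite[Theorem~4.13]{LMMN25}.
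\item[(D2)] Every Beltrami coefficient on $\widehat\C$ with exponentially integrable distortion is that of a David map of $\widehat\C$. Two David maps of an open set with the same coefficient differ by postcomposition with a conformal map \cite[Theorems~2.1 and~2.2]{LMMN25}.
\item[(D3)] Let $P$ be hyperbolic with connected Julia set. Its basin of infinity is a John domain, and $\cJ(P)$ is locally connected \cite{CJY94}. A conformal map of the basin onto $\D$, followed by a David map of $\D$, is a David map \cite[Proposition~2.5(iv)]{LMMN25}. If $\Phi$ is a David map of $\widehat\C$, then any embedding of an open set that is conformal off $\Phi(\cJ(P))$ is conformal (\cite[Theorem~4]{JS00} and \cite[Theorem~2.7]{LMMN25}).
\end{enumerate}

\begin{lem}\label{conj_lem}
There is a homeomorphism $\fh$ of $\overline\D$ that conjugates $z^d$ to $A$ on $\bS^1$ and has the following properties.
\begin{enumerate}[leftmargin=8mm]
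\item If $G$ is non-uniform, then $\fh$ is a David map of $\D$.
\item If $G$ is uniform, then $\fh$ is quasiconformal and is a diffeomorphism of $\D$. Moreover, $\fh^{-1}\circ A=(\fh^{-1})^d$ on a set $U\subset\D\setminus X$ whose complement in $\D$ approaches $\bS^1$ only at the points of $S$, and does so non-tangentially.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply (D1), taking for $U_i$ the round disks orthogonal to $\bS^1$ that span the Markov arcs. The condition at periodic endpoints is Theorem~\ref{thmB}(i).

(2) We first extend $A$ to a full collar of $\bS^1$. By Theorem~\ref{thmB}(i), every $p\in S$ is a hyperbolic fixed point. Let $\zeta$ be a M\"obius coordinate taking $\D$ to the upper half-plane, $p$ to $0$ and $p^*$ to $\infty$. Let $\Delta_p$ be the part near $p$ of the wedge $\pi/4\le\arg\zeta\le3\pi/4$. The wedge does not depend on the choice of $\zeta$, so each branch at $p$ maps the germ of $\Delta_p$ to that of $\Delta_{Ap}$.

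Let $g$ and $h$ be the branches to the left and right of $p$. Then $g^{-1}h$ has the form $\zeta\mapsto\lambda\zeta$, and $\lambda=1$ unless $p$ is a break-point. Fix a smooth $\chi:[0,\pi]\to[0,1]$ equal to $1$ on $[0,\pi/4]$ and to $0$ on $[3\pi/4,\pi]$. On a thin collar of $\bS^1$ in $\D$, define $\widehat A=A$ outside the wedges, and
$$
\widehat A=g\circ\sigma\ \text{ on }\Delta_p,\qquad\text{where}\quad\sigma(\zeta)=\lambda^{\chi(\arg\zeta)}\zeta.
$$
This is a local diffeomorphism of bounded dilatation, and it is conformal outside the wedges at break-points. An orbit that enters $\Delta_p$ passes through $\Delta_{Ap},\Delta_{A^2p},\dots$ for as long as it stays in the collar. No break-point is periodic, so the orbit visits each non-conformal wedge at most once. Hence the iterates of $\widehat A$ have uniformly bounded dilatation.

Near $p$, the ratio $(1-|\widehat Az|)/(1-|z|)$ is asymptotic to $|g'(p)|\lambda^{\chi(\arg\zeta)}$, which lies between $|g'(p)|$ and $|h'(p)|$. So on a thin collar this ratio is bounded below by a constant greater than $1$. For $\rho$ close to $1$, put $R_0=\{\rho\le|z|<1\}$ and $R_1=\widehat A^{-1}(R_0)$. Then $\widehat A:R_1\to R_0$ is a covering of annuli of degree $d$. The inner boundary $\Gamma$ of $R_1$ lies in the interior of $R_0$, and every orbit leaves $R_1$.

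Choose a diffeomorphism $\varphi$ from the closed disk bounded by $\Gamma$ onto $\{|z|\le1/2\}$ that sends $\{|z|=\rho\}$ to $\{|z|=2^{-d}\}$ and satisfies $\varphi\circ\widehat A=\varphi^d$ near $\Gamma$. Extend it over $R_1$ by lifting repeatedly, so that this equation continues to hold. The result is a diffeomorphism of $\D$, and it is quasiconformal by the bound on the iterates. It therefore extends to $\bS^1$, where it conjugates $A$ to $z^d$. Take $\fh=\varphi^{-1}$ and $U=R_1\setminus\bigcup_p\Delta_p$.
\end{proof}

\subsection{Construction of the matings}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $A$ be a bridged map of degree $d$, and let $P$ be as in the theorem. Let $\psi:\D\to\widehat\C\setminus\cK(P)$ be a conformal map with $\psi(z^d)=P(\psi(z))$. Put $\Psi=\psi\circ\fh^{-1}$, and define a map on $\widehat\C\setminus\Psi(X)$ by
$$
\widetilde F=\begin{cases}P&\text{on }\cK(P),\\ \Psi\circ A\circ\Psi^{-1}&\text{on }\Psi(\D\setminus X).\end{cases}
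$$

\noindent\textbf{Continuity.}
If $G$ is non-uniform, then $\cJ(P)$ is locally connected. So $\Psi$ extends continuously to $\overline\D$, with $\Psi\circ A=P\circ\Psi$ on $\bS^1$, and $\widetilde F$ is continuous.

Suppose that $G$ is uniform. The points of $\fh^{-1}(A^{-1}(S))$ are roots of unity, and external rays with rational angles land \cite[Theorem~18.10]{Mil06}. Quasiconformal maps of $\D$ preserve non-tangential approach. By Lindel\"of's theorem, $\Psi$ thus has a non-tangential limit $\Psi(p)$ at each $p\in A^{-1}(S)$, and $\Psi(Ap)=P(\Psi(p))$. By Lemma~\ref{conj_lem},
\begin{equation}\label{infuse}
\widetilde F=P\quad\text{on }\cK(P)\cup\Psi(U),
\end{equation}
and this set is a neighborhood of $\cK(P)\setminus\Psi(S)$. A sequence in $\D\setminus(X\cup U)$ that tends to $p\in S$ does so non-tangentially, and its image under $A$ tends non-tangentially to $Ap$. Hence $\widetilde F$ is continuous at the points of $\Psi(S)$ as well.

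\smallskip\noindent\textbf{Straightening.}
Let $\mu$ be the Beltrami coefficient of $\Psi^{-1}=\fh\circ\psi^{-1}$, extended by zero on $\cK(P)$. Let $\Phi_P$ be a homeomorphism of $\widehat\C$ with coefficient $\mu$. It is quasiconformal if $G$ is uniform, and otherwise it is a David map, supplied by (D2) and (D3). In both cases $\Phi_P$ is conformal on the interior of $\cK(P)$, and $\Phi_G=\Phi_P\circ\Psi$ is conformal on $\D$. So
$$
F=\Phi_P\circ\widetilde F\circ\Phi_P^{-1}
$$
is holomorphic in the interior of its domain, except possibly on $\Phi_P(\cJ(P))$.

Let $z\in\cJ(P)\setminus\Psi(S)$. If $G$ is uniform, then near $z$ the map $\widetilde F$ equals $P$ and preserves $\mu$. So $F$ is holomorphic near $\Phi_P(z)$ by Weyl's lemma. If $G$ is non-uniform, then by (D3) it suffices to show that $\widetilde F$ is injective near $z$. It preserves $\cK(P)$ and its complement, and it is injective on $\cK(P)$ near $z$ because $z$ is not critical. Suppose that $w_i\ne w_i'$ in $\D$ satisfy $Aw_i=Aw_i'$, and that both $\Psi(w_i)$ and $\Psi(w_i')$ tend to $z$. Along a subsequence, $w_i$ and $w_i'$ converge to points of $\bS^1\setminus S$ whose rays land at $z$ and have the same image under $P$. Since $z$ is not critical, the two limits coincide. But $A$ is M\"obius near this point, a contradiction.

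\smallskip\noindent\textbf{The degenerate polynomial-like map.}
The map $\Phi_G$ is continuous on $\overline{X'}$ and identifies only vertices. So
$$
\fP_1=\widehat\C\setminus\Phi_G(X')\ \subset\ \fP_2=\widehat\C\setminus\Phi_G(X)
$$
are pinched polygons, whose singular points are the images of the vertices. By \eqref{XX}, $F:\fP_1\to\fP_2$ has degree $d$. It takes boundary to boundary and interior to interior, so it is proper on interior components. Preimages of landing points are the landing points of the preimage rays, so the singular points correspond as required. As $X$ and $X'$ share no edge, the boundaries meet only at the singular points of $\fP_2$.

These points keep their type, because every ray landing in $\Psi(S)$ is the ray of a point of $S$. Indeed, its image under $P^a$ lands together with a ray of period dividing $b$, and so has the same period \cite[Lemma~18.12]{Mil06}. Finally, every point of $\D$ escapes under $A$, so $\cK(F)=\Phi_P(\cK(P))$ and $\cE(F)=\Phi_G(\D)$. Thus $F$ is a mating of $P$ and $A$.

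\smallskip\noindent\textbf{Infusion.}
Let $G$ be uniform. Join consecutive points of $S$ by circular arcs in $U$ that meet $\bS^1$ at a fixed small angle. Their images under $\Psi$ bound a pinched polygon containing $\cK(P)$, with singular set $\Psi(S)$. M\"obius maps preserve angles, so by \eqref{infuse} its preimage under $P$ is the analogous polygon for $A^{-1}(S)$. This gives a degenerate polynomial-like restriction of $P$. By \eqref{infuse} again, $\Phi_P$ is a hybrid conjugacy from it to $F$.

If $P$ lies in the principal hyperbolic component, then $\psi$ extends to a quasiconformal homeomorphism of $\widehat\C$ that conjugates $z^d$ to $P$ near $\overline\D$ (cf.\ \cite[\S4.2]{BF14}). Extend $\fh$ by reflection in $\bS^1$, which commutes with $z^d$ and with the branches of $A$. Then $\Phi_G=\Phi_P\circ\psi\circ\fh^{-1}$ is a quasiconformal homeomorphism of $\widehat\C$ that conjugates $A$ to $F$ on a pinched neighborhood of $\overline\D$. So the mating is doubly infused.
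\end{proof}

\begin{remark}
The mating remembers the whole group. Each local branch of $F^{-m}\circ F^n$ in $\cE(F)$ continues analytically over $\cE(F)$ as $\Phi_G\circ g\circ\Phi_G^{-1}$ for some $g\in G$. By Theorem~\ref{thmB}(ii), every $g\in G$ arises in this way.
\end{remark}

\end{document}
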